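\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\sprod}{\langle}{\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\title[A short proof of a spectral inequality]{A short proof of the quantitative
spectral inequality for the anisotropic Shubin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

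\begin{abstract}
We give a short real-variable proof of the spectral inequality of Alphonse and
Seelmann for the operators $(-\Delta)^m+\abs{x}^{2k}$ and sensor sets of variable
scale and density. Lagrange interpolation on a ray yields the inequality up to a
remainder, and one energy estimate, for an extremal element of the spectral
subspace, shows that the remainder is small. The resulting bound is free of the
logarithmic term in the original one, as Alphonse and Seelmann had conjectured.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{spectral inequality} for a non-negative selfadjoint operator $P$ in
$L^2(\RR^d)$ and a measurable sensor set $\omega\subset\RR^d$ is a bound
\[
  \norm{f}_{L^2(\RR^d)}^2\leq C(\omega,\lambda)\norm{f}_{L^2(\omega)}^2,
  \quad f\in\Ran\one_{(-\infty,\lambda]}(P).
\]
It says that a function of bounded energy cannot be concentrated outside
$\omega$. For applications to null-controllability, one needs to know how
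$C(\omega,\lambda)$ grows with $\lambda$ and how it depends on the geometry of
$\omega$.

This note deals with the anisotropic Shubin operators
\[
  H_{k,m}=(-\Delta)^m+\abs{x}^{2k},\quad x\in\RR^d,
\]
with integers $k,m\geq1$. The harmonic oscillator $H_{1,1}$ was studied in
\cite{BJPS,DSV,ES}, among other works, and general $k$ and $m$ were considered by
Martin \cite{Martin}. Alphonse and Seelmann \cite[Theorem~2.3]{AS} then obtained,
for all $k$ and $m$, a constant that is explicit in the local scale and the local
density of $\omega$. Their proof, the only one of this theorem that we know,
combines Kovrijkine's method \cite{Kov}, in the abstract form of \cite{ES}, with
the Agmon estimates for eigenfunctions from \cite{Alp}.

Here we prove the theorem directly, in a slightly stronger form, from two
estimates. The first is an uncertainty relation with a remainder, which does not
involve the operator. It rests on an interpolation argument found in \cite{NSV}
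and is related to recent proofs of the Logvinenko--Sereda theorem
\cite{BF,Marbach}. The second is an Agmon estimate that is obtained for a whole
spectral subspace at once. Both are proved in full. Beyond calculus and basic
Fourier and spectral theory, we use only the Hardy--Littlewood maximal inequality
in $L^2$ and the Sobolev embedding on a ball.

\subsubsection*{Outline of the work}
Section~\ref{sec:result} contains the theorem and a comparison with \cite{AS}.
The proof occupies Section~\ref{sec:proof}, where Remarks~\ref{rk:interpolation}
and~\ref{rk:agmon} indicate the sources of the ideas involved.

\subsubsection*{Notations}
\begin{enumerate}
\item We write $\norm{\cdot}$ and $\sprod{\cdot,\cdot}$ for the norm and the inner
product of $L^2(\RR^d)$, also for vector-valued functions, and $\hat f$ for the
unitary Fourier transform of $f$.
\item $B(x,r)$ is the open Euclidean ball, $\abs{S}$ is the Lebesgue measure of a
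set $S$, and $\sprod{x}=(1+\abs{x}^2)^{1/2}$.
\item $\nabla^nf$ is the vector of all $d^n$ derivatives
$\partial_{i_1}\cdots\partial_{i_n}f$, and $\abs{\nabla^nf}$ is its Euclidean
length. Thus $\abs{(v\cdot\nabla)^nf}\leq\abs{\nabla^nf}$ for unit vectors $v$,
and $\norm{\nabla^nf}=\norm{\abs{\xi}^n\hat f}$.
\item The letter $C$ stands for positive constants that depend at most on $k$, $m$,
and $d$, and may change from one occurrence to the next.
\end{enumerate}

\section{Statement of the main result}\label{sec:result}

Let $H_{k,m}$ be the selfadjoint operator associated with the closed form
\begin{equation}\label{eq:form}
  \sprod{\nabla^mf,\nabla^mg}+\sprod{\abs{x}^kf,\abs{x}^kg}
  \quad\text{on}\quad
  V=\bigl\{f\in W^{m,2}(\RR^d)\colon\abs{x}^kf\in L^2(\RR^d)\bigr\}.
\end{equation}
It is a restriction of the selfadjoint maximal realisation used in \cite{AS}, so
the two agree. Since $V$ embeds compactly into $L^2(\RR^d)$, the spectral
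subspaces
\[
  \cE_{\lambda,k,m}=\Ran\one_{(-\infty,\lambda]}(H_{k,m})
\]
are finite-dimensional. As $\cE_{0,k,m}=\{0\}$, only $\lambda>0$ is of interest.

We consider measurable sets $\omega\subset\RR^d$ such that
\begin{equation}\label{eq:omega}
  \abs{\omega\cap B(x,\rho(x))}\geq\sigma(x)\abs{B(x,\rho(x))},\quad x\in\RR^d,
\end{equation}
for a scale $\rho\colon\RR^d\to(0,+\infty)$ and a density
$\sigma\colon\RR^d\to(0,1]$ with $\rho$ and $1/\sigma$ locally bounded. For
$\lambda>0$, put
\[
  \theta_{\lambda,k}=\inf_{\abs{x}<(2\lambda)^{1/2k}}\sigma(x)
  \quad\text{and}\quad
  L_{\lambda,k}=\sup_{\abs{x}<(2\lambda)^{1/2k}}\rho(x).
\]

\begin{thm}\label{thm:main}
For some $K=K(k,m,d)\geq1$, the inequality
\begin{equation}\label{eq:main}
  \norm{f}_{L^2(\RR^d)}^2
  \leq
  \biggl(\frac{K}{\theta_{\lambda,k}}\biggr)^{K(1+(L_{\lambda,k})^{1+\frac km}
    +L_{\lambda,k}\lambda^{\frac1{2m}})}
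  \norm{f}_{L^2(\omega)}^2
\end{equation}
holds whenever $\omega$ satisfies \eqref{eq:omega}, $\lambda>0$, and
$f\in\cE_{\lambda,k,m}$.
\end{thm}

\begin{rk}
The main result of \cite{AS}, Theorem~2.3 there, is \eqref{eq:main} with the
additional summand $K\log(1+\lambda)$ in the exponent, and therefore follows.
That this summand can be omitted was conjectured in \cite[Remark~2.4]{AS}. For
$k=m=1$, we also recover \cite[Theorem~2.1]{AS}, so the harmonic oscillator needs
no separate treatment.
\end{rk}

\begin{rk}
The proof in \cite{AS} runs as follows. The Agmon estimates of \cite{Alp} for
single eigenfunctions are summed with the help of a Weyl law, which is the source
of the logarithm, and are converted into Bernstein inequalities of all orders.
These are inserted, together with a Besicovitch covering, into
\cite[Proposition~3.1]{ES}. That proposition in turn relies on a division of the
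covering into good and bad sets, on analytic continuation, and on a Remez-type
inequality for holomorphic functions. The argument below uses none of these
results. It also involves no eigenvalue counting, no choice of a covering, and no
complex analysis.
\end{rk}

\section{Spectral inequality for the anisotropic Shubin operators}\label{sec:proof}

The first two subsections are independent of each other. In the third, the Agmon
estimate is used to absorb the remainder in the uncertainty relation.

\subsection{An uncertainty relation with a remainder}

We first estimate a function at the centre of a ball in which $\omega$ has density
at least $\theta$. It is essential that the remainder does not depend on $\theta$.

\begin{lem}\label{lem:point}
Let $\omega\subset\RR^d$ be measurable, and let $B=B(x,r)$ satisfy
$\abs{\omega\cap B}\geq\theta\abs{B}$ with $\theta\in(0,1]$. Then, for every
integer $n\geq1$ and every $f\in C^n(\RR^d)$,
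\[
  \abs{f(x)}\leq
  \Bigl(\frac{4ed}{\theta}\Bigr)^n\frac1{\abs{B}}\int_{\omega\cap B}\abs{f}
  +\frac{r^n}{n!}\sup_B\abs{\nabla^nf}.
\]
\end{lem}

\begin{proof}
Put $a=\frac{2}{\theta\abs{B}}\int_{\omega\cap B}\abs{f}$. By Chebyshev's
inequality, the part of $\omega\cap B$ where $\abs{f}>a$ has measure at most
$\theta\abs{B}/2$. Hence $\abs{f}\leq a$ on a subset of $B$ of measure at least
$\theta\abs{B}/2$. In terms of the compact sets
$S_v=\{s\in[0,1]\colon\abs{f(x+srv)}\leq a\}$, polar coordinates give
\[
  \frac{\theta\abs{B}}2
  \leq r^d\int_{\mathbb S^{d-1}}\int_{S_v}s^{d-1}\,\dd s\,\dd v
  \leq r^d\int_{\mathbb S^{d-1}}\abs{S_v}\,\dd v.
\]
The sphere has measure $d\abs{B}/r^d$, so there is a direction $v$ with
$\abs{S_v}\geq\theta/(2d)$.

With $h=\theta/(2dn)$, choose $s_1=\min S_v$ and
$s_{j+1}=\min\{s\in S_v\colon s\geq s_j+h\}$ for $1\leq j<n$. This is possible
because fewer than $n$ intervals $[s_j,s_j+h)$ cannot cover $S_v$. By
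construction, $\abs{s_i-s_j}\geq\abs{i-j}h$.

After multiplying $f$ by a constant of modulus one, we may assume that
$f(x)\geq0$. Lagrange's interpolation formula with remainder, applied to
$u(s)=\re f(x+srv)$, gives some $s_*\in[0,1]$ with
\[
  f(x)=u(0)=\sum_{j=1}^nu(s_j)\prod_{i\neq j}\frac{s_i}{s_i-s_j}
  +\frac{u^{(n)}(s_*)}{n!}\prod_{i=1}^n(-s_i).
\]
The last term is at most $\frac{r^n}{n!}\sup_B\abs{\nabla^nf}$. Since
$\abs{u(s_j)}\leq a$, the sum is at most
\[
  \sum_{j=1}^n\frac{a\,h^{1-n}}{(j-1)!\,(n-j)!}
  =\frac{a\,(2/h)^{n-1}}{(n-1)!}
  =a\Bigl(\frac{4d}{\theta}\Bigr)^{n-1}\frac{n^n}{n!}
  \leq\Bigl(\frac{4ed}{\theta}\Bigr)^n\,\frac{\theta a}{2}.
\]
Inserting the value of $a$ finishes the proof.
\end{proof}

To integrate this bound, we need two textbook facts, whose constants depend only
on $d$. The Hardy--Littlewood inequality \cite[Chapter~I, Theorem~1]{Stein}
states that, for $g\in L^2(\RR^d)$,
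\begin{equation}\label{eq:HL}
  \norm{Mg}\leq C\norm{g},
  \quad\text{where}\quad
  Mg(x)=\sup_{r>0}\frac1{\abs{B(x,r)}}\int_{B(x,r)}\abs{g}.
\end{equation}
The Sobolev embedding \cite[Theorem~4.12]{AF} gives, for $g\in C^\infty(\RR^d)$,
\begin{equation}\label{eq:Sobolev}
  \sup_{B(0,1)}\abs{g}^2\leq C\sum_{j=0}^d\int_{B(0,1)}\abs{\nabla^jg}^2.
\end{equation}
By summing over the components, \eqref{eq:Sobolev} extends with the same constant
to vector-valued $g$.

\begin{prop}\label{prop:uncertainty}
Let $A,\omega\subset\RR^d$ be measurable, $\theta\in(0,1]$, and $L>0$. Assume that
every point of $A$ is the centre of a ball $B$ of radius at most $L$ with
$\abs{\omega\cap B}\geq\theta\abs{B}$. Then, for every integer $n\geq1$ and every
$f\in L^2(\RR^d)$ with $e^{3L\abs{\xi}}\hat f\in L^2(\RR^d)$,
\[
  \norm{f}_{L^2(A)}\leq
  C\Bigl(\frac{4ed}{\theta}\Bigr)^n\norm{f}_{L^2(\omega)}
  +C\,2^{-n}\norm{e^{3L\abs{\xi}}\hat f}.
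\]
\end{prop}

\begin{proof}
The function $f$ is smooth, and Lemma~\ref{lem:point} shows that on $A$
\[
  \abs{f}\leq\Bigl(\frac{4ed}{\theta}\Bigr)^nM(\one_\omega f)+F,
  \quad\text{where}\quad
  F(x)=\frac{L^n}{n!}\sup_{\abs{y}<1}\abs{(\nabla^nf)(x+Ly)}.
\]
The first term is handled by \eqref{eq:HL}. For the second, we apply
\eqref{eq:Sobolev} to $y\mapsto(\nabla^nf)(x+Ly)$ and integrate over $x\in\RR^d$.
This gives
\[
  \norm{F}^2
  \leq C\sum_{j=0}^d\norm[\Big]{\frac{L^{n+j}}{n!}\nabla^{n+j}f}^2
  =C\sum_{j=0}^d\norm[\Big]{\frac{(L\abs{\xi})^{n+j}}{n!}\hat f}^2
  \leq C\,4^{-n}\norm{e^{3L\abs{\xi}}\hat f}^2,
\]
because $s^n/n!\leq2^{-n}e^{2s}$ and $s^j\leq j!\,e^s$ for $s\geq0$.
\end{proof}

\begin{rk}\label{rk:interpolation}
Interpolation at well-separated points of a measurable set is a classical device;
see Nazarov, Sodin, and Volberg \cite{NSV}, and also \cite[Appendix~A]{JM}. The
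passage to a ray is the usual one in Kovrijkine's method in higher dimensions,
cf.\ \cite{ES}. The closest arguments that we know concern band-limited functions
and thick sets. Badalucco and Franchi \cite[Appendix~A]{BF} use Chebyshev's
inequality and Lagrange interpolation on Kovrijkine's good intervals in dimension
one. Marbach \cite[Appendix~A.5]{Marbach} avoids good and bad cells, working with
the Remez, Sobolev, and Bernstein inequalities. In
Proposition~\ref{prop:uncertainty}, the estimate is made only at the centre of
each ball, which lets the maximal function take care of the varying radii.
\end{rk}

\subsection{An Agmon estimate for spectral subspaces}

The following consequence of Chebyshev's inequality will be used twice: for
$g\in V$ and $\mu>0$,
\begin{equation}\label{eq:loc}
  \norm{\abs{x}^kg}^2\leq\mu\norm{g}^2
  \quad\Longrightarrow\quad
  \norm{g}\leq\sqrt2\,\norm{g}_{L^2(B(0,(2\mu)^{1/2k}))}.
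\end{equation}
Indeed, $\abs{x}^{2k}\geq2\mu$ outside this ball, so at most half of $\norm{g}^2$
can lie there.

\begin{prop}\label{prop:agmon}
For all $t>0$, $\lambda>0$, and $f\in\cE_{\lambda,k,m}$,
\[
  \norm{e^{t\abs{x}}f}\leq
  4\exp\bigl(C(t\lambda^{\frac1{2k}}+t^{1+\frac mk})\bigr)\norm{f}.
\]
\end{prop}

\begin{proof}
We may assume that $\cE:=\cE_{\lambda,k,m}\neq\{0\}$. For $\varepsilon\in(0,1]$,
consider the bounded function
\[
  \phi(x)=\frac{\sprod{tx}}{1+\varepsilon\sprod{tx}}\leq1+t\abs{x}.
\]
For $j\geq1$, the $j$-th derivative of $s\mapsto s/(1+\varepsilon s)$ is bounded by
$j!$ on $[0,+\infty)$, and $\nabla^j\sprod{x}$ is bounded on $\RR^d$. The chain
rule therefore gives, uniformly in $\varepsilon$,
\begin{equation}\label{eq:weight}
  \abs{\nabla^je^{\pm\phi}}\leq Ct^je^{\pm\phi},\quad 0\leq j\leq m.
\end{equation}
In particular, multiplication by $e^{\pm\phi}$ preserves $V$.

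Since $\cE$ is finite-dimensional, there is a unit vector $f_0\in\cE$ that
maximises $\norm{e^\phi f_0}$. With $g=e^\phi f_0$, this means that
\begin{equation}\label{eq:extremal}
  \norm{e^\phi f}\leq\norm{g}\,\norm{f},\quad f\in\cE.
\end{equation}
The function $H_{k,m}f_0$ again belongs to $\cE$ and has norm at most $\lambda$, so
\eqref{eq:extremal} gives $\norm{e^\phi H_{k,m}f_0}\leq\lambda\norm{g}$.
Evaluating the form \eqref{eq:form} at $f_0=e^{-\phi}g$ and $e^\phi g$, we obtain
\begin{equation}\label{eq:energy}
  \re\sprod{\nabla^m(e^{-\phi}g),\nabla^m(e^\phi g)}+\norm{\abs{x}^kg}^2
  =\re\sprod{e^\phi H_{k,m}f_0,g}\leq\lambda\norm{g}^2.
\end{equation}

We next bound the first term from below. By Leibniz' rule and \eqref{eq:weight},
\[
  \nabla^m(e^{\pm\phi}g)=e^{\pm\phi}(\nabla^mg+r_\pm)
  \quad\text{with}\quad
  \abs{r_\pm}\leq C\sum_{j=0}^{m-1}t^{m-j}\abs{\nabla^jg}.
\]
Plancherel's theorem and Young's inequality then yield a constant
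$C_0=C_0(m,d)>0$ with
\[
  \norm{r_+}^2+\norm{r_-}^2
  \leq C\int_{\RR^d}\sum_{j=0}^{m-1}t^{2(m-j)}\abs{\xi}^{2j}\abs{\hat g}^2\,\dd\xi
  \leq\norm{\nabla^mg}^2+2C_0t^{2m}\norm{g}^2.
\]
Consequently, the first term in \eqref{eq:energy} equals
\begin{align*}
  \re\sprod{\nabla^mg+r_-,\nabla^mg+r_+}
  &=\tfrac12\bigl(\norm{\nabla^mg+r_++r_-}^2+\norm{\nabla^mg}^2
     -\norm{r_+}^2-\norm{r_-}^2\bigr)\\
  &\geq-C_0t^{2m}\norm{g}^2.
\end{align*}

It follows that $\norm{\abs{x}^kg}^2\leq(\lambda+C_0t^{2m})\norm{g}^2$. With
$R=(2\lambda+2C_0t^{2m})^{1/2k}$, we deduce from \eqref{eq:loc} and
$\norm{f_0}=1$ that
\[
  \norm{g}\leq\sqrt2\,\norm{e^\phi f_0}_{L^2(B(0,R))}
  \leq\sqrt2\,e^{1+tR}\leq4e^{tR}.
\]
Here $R\leq C(\lambda^{1/2k}+t^{m/k})$, independently of $\varepsilon$. As
$\varepsilon\to0^+$, the function $\phi$ increases to $\sprod{tx}\geq t\abs{x}$,
and the assertion follows from \eqref{eq:extremal} by monotone convergence.
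\end{proof}

\begin{rk}\label{rk:agmon}
Conjugation by bounded approximations of an exponential weight is Agmon's method
\cite{Agmon}, which was applied to single eigenfunctions of $H_{k,m}$ in
\cite{Alp}. The lower bound for the conjugated form of $(-\Delta)^m$ is of the kind
used by Davies \cite{Davies}. It is the choice of $f_0$ that makes the method work
for linear combinations, since the inequality
$\norm{e^\phi H_{k,m}f_0}\leq\lambda\norm{e^\phi f_0}$ can take the place of the
eigenvalue equation. A similar maximisation over a span of eigenforms on a
compact manifold appears in the work of Wang and Zhou \cite{WZ}.
\end{rk}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\cE_{\lambda,k,m}$, and abbreviate
\[
  \theta=\theta_{\lambda,k},\quad L=L_{\lambda,k},\quad
  \Lambda=1+L^{1+\frac km}+L\lambda^{\frac1{2m}},\quad
  A=B(0,(2\lambda)^{1/2k}).
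\]
Since $\norm{\abs{x}^kf}^2\leq\sprod{H_{k,m}f,f}\leq\lambda\norm{f}^2$, we have
$\norm{f}\leq\sqrt2\,\norm{f}_{L^2(A)}$ by \eqref{eq:loc}; this localisation is
the same as in \cite{AS}. The Fourier transform exchanges the roles of $k$ and $m$
in \eqref{eq:form}, so $\hat f\in\cE_{\lambda,m,k}$. Hence
Proposition~\ref{prop:agmon}, applied to $\hat f$ with $t=3L$, gives
\[
  \norm{e^{3L\abs{\xi}}\hat f}\leq e^{C\Lambda}\norm{f}.
\]
By \eqref{eq:omega}, the hypothesis of Proposition~\ref{prop:uncertainty} holds
for $A$, $\theta$, and $L$. As $\Lambda\geq1$, there is thus a constant
$C_1=C_1(k,m,d)\geq1$ such that, for all $n\geq1$,
\[
  \norm{f}\leq C_1\Bigl(\frac{4ed}{\theta}\Bigr)^n\norm{f}_{L^2(\omega)}
  +2^{-n}e^{C_1\Lambda}\norm{f}.
\]
Take $n=\lceil3C_1\Lambda\rceil\leq4C_1\Lambda$. Then
$2^{-n}e^{C_1\Lambda}\leq e/8<1/2$, and absorbing the last term leaves
\[
  \norm{f}\leq2C_1\Bigl(\frac{4ed}{\theta}\Bigr)^n\norm{f}_{L^2(\omega)}
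  \leq\Bigl(\frac{8edC_1}{\theta}\Bigr)^{4C_1\Lambda}\norm{f}_{L^2(\omega)}.
\]
Squaring proves \eqref{eq:main} with $K=8edC_1$.
\end{proof}

\end{document}
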